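\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[vlined,ruled]{algorithm2e}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MSD}{\mathrm{MSD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal Approximation for Max-Sum Diversification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the approximability of \emph{max-sum diversification} with distances of negative type. In this problem one is given $n$ points and a matroid of rank $k$ on them, and seeks an independent set with the largest sum of pairwise distances. Cevallos, Eisenbrand and Zenklusen showed that local search finds a $(1-\frac5k)$-approximation in time $O(nk^2\log k)$.

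We give a deterministic polynomial-time $(1-\frac1k)$-approximation, and prove that the ratio $1-\frac{1-\epsilon}{k}$ is NP-hard to achieve for every $\epsilon>0$, even for Hamming distances and a cardinality constraint. We also find the trade-off between quality and time beyond this threshold. For each $t\le k-1$, the ratio $1-\frac1k+\frac{t}{k(k-1)}$ can be reached in time $n^{t+O(1)}$, and it requires time $n^{\Omega(t)}$ under the Gap Exponential Time Hypothesis.

Just below the threshold, the problem can be solved in time linear in $n$. A randomized algorithm reaches $1-\frac{1+\epsilon}{k}$ in time $O(\epsilon^{-1}nk\log k)+\poly(k/\epsilon)$. For fixed $\epsilon$ and large $n$, this is optimal up to the factor $\log k$.
\end{abstract}

\section{Introduction}

A search engine or a recommender system can display only a few of the items it holds, and these should not all look alike. A standard way to express this wish is to measure dissimilarity by a distance, and to ask for items that are far apart on average.

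Formally, let $X$ be a set of $n$ elements. A \emph{distance} is a symmetric function $d:X\times X\to\R_{\ge0}$ that vanishes on the diagonal; the triangle inequality is not required. The \emph{dispersion} of $A\subseteq X$ is
\[
d(A)=\sum_{\{a,b\}\subseteq A}d(a,b)\enspace.
\]
In \emph{max-sum diversification} ($\MSD$) we maximize $d(A)$ over the independent sets of a matroid $M$ on $X$. The matroid has rank $k\ge2$ and is given by an independence oracle. We write $\OPT$ for an optimal basis, and $\MSD_k$ for the special case of the constraint $|A|\le k$.

For metric distances, a $\frac12$-approximation was given by Hassin, Rubinstein and Tamir~\cite{HRT} for $\MSD_k$, and by Borodin, Lee and Ye~\cite{BLY} and Abbassi, Mirrokni and Thakur~\cite{AMT} for matroids. No better constant is possible if the planted clique problem is hard~\cite{BLY}.

Many distances used in practice, including the Euclidean, Hamming, cosine and Jaccard distances, have a further property. Let $D$ be the matrix of $d$. The distance is of \emph{negative type} if
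\[
v^TDv\le0\qquad\text{for all }v\in\R^X\text{ with }\sum_{a\in X}v_a=0\enspace.
\]
For such distances, Cevallos, Eisenbrand and Zenklusen~\cite{CEZ16} obtained the ratio $1-O(\frac{\log k}{k})$ by rounding a concave relaxation, and showed that this relaxation cannot certify a ratio better than $1-\frac1k$. They then proved that local search achieves $1-\frac5k$ in time $O(nk^2\log k)$~\cite{CEZ17,CEZ19}. For an exact local optimum their analysis gives $1-\frac{4}{k+2}$. To our knowledge these are the best guarantees to date, while on the negative side only the exact problem was known to be NP-hard~\cite{CEZ16,CEM}. This leaves two questions.
\begin{enumerate}
\item What is the best ratio achievable in polynomial time, and what does it cost to exceed it?
\item How close to this ratio can one get in time linear in $n$?
\end{enumerate}

\subsection*{Our results}

For integers $0\le t\le k-1$, let
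\[
\rho(k,t)=1-\frac1k+\frac{t}{k(k-1)}\enspace.
\]
This ratio increases from $\rho(k,0)=1-\frac1k$ to $\rho(k,k-1)=1$.

\begin{theorem}\label{thm:main}
For negative type distances and any matroid of rank $k$, $\MSD$ has a deterministic polynomial-time $(1-\frac1k)$-approximation. More generally, for $0\le t\le k-1$, a $\rho(k,t)$-approximation can be computed deterministically in time $n^t$ times a fixed polynomial in the input size.
\end{theorem}

The proof also shows that the integrality gap of the relaxation in~\cite{CEZ16} is exactly $1-\frac1k$. Our second result says that both parts of Theorem~\ref{thm:main} are tight. It uses the randomized Gap Exponential Time Hypothesis (Gap-ETH), which we state in Section~\ref{sec:hard}.

\begin{theorem}\label{thm:hard}
The following holds for $\MSD_k$ with Hamming distances.
\begin{enumerate}[label=(\roman*),nosep]
\item For every $\epsilon>0$, it is NP-hard to compute a $(1-\frac{1-\epsilon}{k})$-approximation, where $k$ is part of the input.
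\item Under Gap-ETH there are constants $c,t_0>0$ such that, for all fixed $k$ and $t$ with $t_0\le t\le k-1$, no algorithm computes a $\rho(k,t)$-approximation in time $O(n^{ct})$.
\end{enumerate}
\end{theorem}

Thus polynomial time suffices for the ratio $1-\frac1k+\frac{C}{k^2}$ with any constant $C$ (and $k>C$), but under Gap-ETH it does not suffice if $C$ grows with $k$, however slowly.

\medskip

We turn to the second question. As in~\cite{CEZ17}, a distance evaluation, an oracle call and an arithmetic operation each take unit time. The term $\poly(k/\epsilon)$ below also depends polynomially on the bit length of the distances, but it does not depend on $n$.

\begin{theorem}\label{thm:fast}
Let $0<\epsilon\le1$. For negative type distances and any matroid of rank $k$, one can compute
\begin{enumerate}[label=(\roman*),nosep]
\item a $(1-\frac{1+\epsilon}{k})$-approximation, with probability at least $\frac12$, in time $O(\epsilon^{-1}nk\log k)+\poly(k/\epsilon)$ and with $O(\epsilon^{-1}nk+\epsilon^{-2}k^4)$ distance evaluations;
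\item a $(1-\frac{1+\epsilon}{k})$-approximation deterministically in time $O(\epsilon^{-1}nk^2)+\poly(k/\epsilon)$;
\item a $(1-\frac{2+\epsilon}{k})$-approximation deterministically in time $O(\epsilon^{-1}nk^2)$.
\end{enumerate}
\end{theorem}

Part (iii) with $\epsilon=1$ improves both the ratio and the running time of~\cite{CEZ17}, for all $n$ and $k$. In part (i), neither the $\epsilon$ nor the term $nk$ can be avoided. This needs no complexity assumption.

\begin{theorem}\label{thm:query}
Consider a randomized algorithm for $\MSD_k$ with negative type distances that makes at most $Q$ distance evaluations and succeeds with probability at least $\frac12$.
\begin{enumerate}[label=(\roman*),nosep]
\item If its ratio is $1-\frac1k$ and $n>k$, then $Q\ge\frac{n^2}{2k^2}-\frac{k^2}{2}$.
\item If its ratio is $1-\frac Ck$, where $C>0$, $k\ge4C+4$ and $n\ge100k$, then $Q\ge\frac{nk}{800(C+1)}$.
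\end{enumerate}
\end{theorem}

\subsection*{Further related results and implications}

Approximation schemes and core-sets are known for metrics of bounded doubling dimension~\cite{CEM,CPP}. For general metrics, $\MSD_k$ has a quasi-polynomial approximation scheme~\cite{ACLM}, and faster algorithms with ratio close to $\frac12$ were recently given in~\cite{ZM}.

Combined with enumeration for small $k$, the algorithm of~\cite{CEZ17} gives a $(1-\epsilon)$-approximation in time $n^{O(1/\epsilon)}$. Our reduction shows that this exponent is needed already for the basic geometric problem.

\begin{corollary}\label{cor:euclid}
For Euclidean distances in unbounded dimension, Theorem~\ref{thm:hard}(ii) holds with $\sqrt{\rho(k,t)}$ in place of $\rho(k,t)$. In particular, under Gap-ETH, Euclidean $\MSD_k$ has no $(1-\epsilon)$-approximation running in time $f(\epsilon)\,n^{o(1/\epsilon)}$, for any function $f$.
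\end{corollary}

For this subclass of distances, the best constant $C$ in a polynomial-time ratio $1-\frac Ck$ therefore lies between $\frac12$ and $1$, assuming Gap-ETH. We do not determine it.

\subsection*{Organization of the paper}

Section~\ref{sec:round} presents the rounding procedure behind Theorem~\ref{thm:main}. Section~\ref{sec:fast} contains the linear-time algorithms and the bounds on distance evaluations. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard} and Corollary~\ref{cor:euclid}.

\section{A rounding-based $(1-\frac1k)$-approximation for matroid constraints}
\label{sec:round}

For $x\in\R^X$ and $S\subseteq X$, let $x(S)=\sum_{a\in S}x_a$, and let $x^S$ be the vector that equals $x$ on $S$ and is zero elsewhere. We write $\chi^S$ for the characteristic vector of $S$ and $\|\cdot\|$ for the Euclidean norm. If $\rk$ is the rank function of $M$, then the convex hull of the bases is
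\[
P=\{x\in\R^X\mid x(X)=k,\ x(S)\le\rk(S)\ \text{for all }S\subseteq X\}\enspace;
\]
see~\cite{Schrijver}. Let $F(x)=\frac12x^TDx$, so that $F(\chi^A)=d(A)$. Since $d$ is of negative type, $F$ is concave on $P$. A nonnegative multiple of $F$ plus a linear function can be maximized exactly over $P$ in polynomial time, by convex quadratic programming (see~\cite[Sections 2 and 3]{CEZ16} and~\cite{GLS}). Our task is to round a point of $P$ while losing only a $\frac1k$ fraction of its value.

As in pipage rounding~\cite{AS} and in~\cite{CEZ16}, we move through smaller and smaller faces of $P$. Those procedures change two coordinates at a time, whereas we move along an eigenvector of the distance matrix restricted to a face. The analysis shifts the diagonal of $D$ by the eigenvalue, a device that goes back to Hammer and Rubin~\cite{HR}.\footnote{The existence of a basis as in Theorem~\ref{thm:round} can also be derived from the log-concavity of basis generating polynomials, proved by Anari, Oveis Gharan and Vinzant~\cite{AOV}, which bounds the covariance of maximum entropy distributions on bases. The argument given here is elementary and yields a deterministic algorithm.}

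Fix $x\in P$. A set $S$ is \emph{tight} if $x(S)=\rk(S)$. Call two elements equivalent if no tight set contains exactly one of them, and call the equivalence classes the \emph{blocks} of $x$. For $R\subseteq X$, let $W_R$ be the space of vectors $v$ that vanish outside $R$ and satisfy $v(R)=0$. The following facts are standard.

\begin{lemma}\label{lem:blocks}
Let $R$ be a block of $x\in P$. Then $x(R)$ is an integer, and $x(R)\ge1$ if $|R|\ge2$. For any nonzero $v\in W_R$, the point $x$ lies strictly between the endpoints of the segment $P\cap(x+\R v)$. At each endpoint, the partition into blocks strictly refines that of $x$.
\end{lemma}
\begin{proof}
By submodularity, tight sets are closed under union and intersection. Take a maximal chain $\emptyset=S_0\subsetneq\dots\subsetneq S_p=X$ of tight sets. A tight set $S$ cannot separate two elements of $S_i\setminus S_{i-1}$, since $S_{i-1}\cup(S\cap S_i)$ would then extend the chain. So the blocks are the sets $S_i\setminus S_{i-1}$, and their weights are integers. If $x_a=0$, then $X\setminus\{a\}$ is tight and $\{a\}$ is a block. Hence larger blocks have positive weight.

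Every tight set $S$ has $v(S)=0$. We can therefore move from $x$ in both directions, and tight sets stay tight. At an endpoint some set $S$ with $v(S)\ne0$ is tight, and this set separates two elements of $R$.
\end{proof}

For $|R|\ge2$, define
\begin{equation}\label{eq:lambda}
\lambda(R)=\min_{v\in W_R\setminus\{0\}}\frac{-v^TDv}{\|v\|^2}\enspace.
\end{equation}
This number is nonnegative, and it can only increase when $R$ is replaced by a subset. If $r=x(R)\ge1$, we set
\[
L(x,R)=\frac{F(x^R)}{r}-\frac{\lambda(R)}{2}\Bigl(1-\frac1r\Bigr)\|x^R\|^2\enspace.
\]
For a singleton $R$ we set $L(x,R)=0$. One should think of $L(x,R)$ as the loss still to be paid for rounding inside $R$. We allow an additional linear objective $w\in\R^X$, and use the potential
\[
\Phi(x)=F(x)+w^Tx-\sum_{R\text{ block of }x}L(x,R)\enspace.
\]

\begin{algorithm}[H]
\While{$x$ has a block $R$ with $|R|\ge2$}{
Find $v\in W_R$ attaining the minimum in~\eqref{eq:lambda}.\\
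Replace $x$ by an endpoint of $P\cap(x+\R v)$ with the larger value of $\Phi$.
}
\textbf{return} the basis $A$ with $\chi^A=x$.
\caption{Eigenvector rounding, starting with $x\in P$.}
\label{alg:round}
\end{algorithm}

\medskip

By Lemma~\ref{lem:blocks}, the algorithm stops after at most $n-1$ iterations, and the final point is integral. The next lemma says that splitting a block never increases the outstanding loss. Its version without the term in $\lambda$ is the key inequality of~\cite{CEZ16}.

\begin{lemma}\label{lem:split}
Let $x\in P$, and let $R$ be the union of distinct blocks $R_1,\dots,R_p$ of $x$, with $|R|\ge2$ and $x(R)\ge1$. Then $\sum_iL(x,R_i)\le L(x,R)$.
\end{lemma}
\begin{proof}
Let $\lambda=\lambda(R)$, $r=x(R)$ and $r_i=x(R_i)$. Blocks with $r_i=0$ are singletons and contribute nothing, so we omit them from the sums. The function $G(y)=F(y)+\frac\lambda2\|y\|^2$ is concave on the probability vectors supported on $R$, because $v^T(D+\lambda I)v\le0$ on $W_R$. Jensen's inequality gives
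\[
\frac{G(x^R)}{r}=r\,G\Bigl(\frac{x^R}{r}\Bigr)\ge\sum_ir_i\,G\Bigl(\frac{x^{R_i}}{r_i}\Bigr)=\sum_i\frac{G(x^{R_i})}{r_i}\enspace.
\]
Subtracting $\frac\lambda2\|x^R\|^2=\sum_i\frac\lambda2\|x^{R_i}\|^2$, we get
\[
L(x,R)\ge\sum_i\left(\frac{F(x^{R_i})}{r_i}-\frac\lambda2\Bigl(1-\frac1{r_i}\Bigr)\|x^{R_i}\|^2\right).
\]
If $R_i$ is a singleton, then $r_i=1$ and its term is zero. Otherwise its term is at least $L(x,R_i)$, since $r_i\ge1$ and $\lambda\le\lambda(R_i)$.
\end{proof}

The direction $v$ is chosen so that the potential is affine for as long as the blocks stay the same.

\begin{lemma}\label{lem:step}
No iteration of Algorithm~\ref{alg:round} decreases $\Phi$.
\end{lemma}
\begin{proof}
Let $x$, $R$ and $v$ be as in the iteration, and let $r=x(R)$. For $x+\theta v\in P$, put
\[
\varphi(\theta)=F(x+\theta v)+w^T(x+\theta v)-\sum_{R'\text{ block of }x}L(x+\theta v,R')\enspace.
\]
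In the sum only the term $R'=R$ depends on $\theta$, and $(x+\theta v)(R)=r$. So $\varphi$ is a polynomial of degree at most two, in which the coefficient of $\theta^2$ is
\begin{equation}\label{eq:coef}
\frac12\Bigl(1-\frac1r\Bigr)\bigl(v^TDv+\lambda(R)\|v\|^2\bigr)\enspace.
\end{equation}
This is zero by the choice of $v$. Hence one of the endpoints $x+\theta v$ has $\varphi(\theta)\ge\varphi(0)=\Phi(x)$. Each block of $x$ is a union of blocks of this endpoint, so Lemma~\ref{lem:split} gives $\Phi(x+\theta v)\ge\varphi(\theta)$.
\end{proof}

We obtain the following rounding theorem, in which rank one is allowed as well.

\begin{theorem}\label{thm:round}
Let $d$ be a rational distance of negative type and $M$ a matroid of rank $k\ge1$. Given rational vectors $x\in P$ and $w$, one can find deterministically and in polynomial time a basis $A$ with
\begin{equation}\label{eq:round}
d(A)+w(A)\ge\Bigl(1-\frac1k\Bigr)F(x)+w^Tx\enspace.
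\end{equation}
\end{theorem}
\begin{proof}
Assume $n\ge2$. Apply Lemma~\ref{lem:split} with $R=X$ and note that $L(x,X)\le F(x)/k$. It follows that the initial potential is at least the right-hand side of~\eqref{eq:round}. The final potential equals the left-hand side. So Algorithm~\ref{alg:round} achieves~\eqref{eq:round} by Lemma~\ref{lem:step}.

It remains to implement it with rational numbers. The blocks and the endpoints can be found in polynomial time by submodular function minimization and linear optimization over $P\cap(x+\R v)$~\cite{GLS}. There is an integer $N$ of polynomial length such that, for every basis $A$, both sides of~\eqref{eq:round} are multiples of $1/N$. Let $\eta=1/(Nn^2)$.

For rational $\lambda'$, symmetric Gaussian elimination either certifies that $D+\lambda'I$ is negative semidefinite on $W_R$, or finds an integral $v\in W_R$ with $v^T(D+\lambda'I)v>0$. By binary search we obtain such a vector $v$ for some $\lambda'\in(\lambda(R),\lambda(R)+\eta]$. We move along this $v$, and use the values $\lambda'$ when evaluating $\Phi$.

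The coefficient~\eqref{eq:coef} is now at least $-\frac\eta2\|v\|^2$, and $\|\theta v\|^2\le n$ on the segment. So the better endpoint loses at most $\eta n/2$ in potential. The computed potentials exceed the true ones by an amount in $[0,\eta n/2]$, so the comparison of the endpoints loses at most another $\eta n/2$. The total loss is less than $\eta n^2=1/N$, and thus~\eqref{eq:round} holds exactly.

Finally, the length of $v$ is polynomial and does not depend on the current point. Each step has $\theta=(\rk(S)-x(S))/v(S)$ for some set $S$, so it multiplies a common denominator of $x$ by $|v(S)|$. All numbers therefore keep polynomial length.
\end{proof}

Our main result follows by guessing $t$ elements of an optimal solution.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=k-t\ge1$. For each independent set $T$ of size $t$, consider the contraction $M/T$, which has rank $r$, and the weights $w_a=\sum_{b\in T}d(a,b)$. We maximize $(1-\frac1r)F(x)+w^Tx$ over the base polytope of $M/T$, and round the maximizer to a basis $A$ of $M/T$ by Theorem~\ref{thm:round}. We return the best of the sets $T\cup A$.

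If $T\subseteq\OPT$, then $\OPT\setminus T$ is a basis of $M/T$, and hence
\[
d(T\cup A)=d(T)+d(A)+w(A)\ge d(\OPT)-\frac1r\,d(\OPT\setminus T)\enspace.
\]
The average of $d(\OPT\setminus T)$ over all such $T$ is $\frac{r(r-1)}{k(k-1)}d(\OPT)$. So the ratio is at least $1-\frac{r-1}{k(k-1)}=\rho(k,t)$.
\end{proof}

\section{Algorithms with linear dependence on $n$}
\label{sec:fast}

To prove Theorem~\ref{thm:fast}, we replace the convex program by a short sequence of greedy computations. The procedure is a Frank--Wolfe type iteration, modelled on the algorithm of B\u{a}doiu and Clarkson~\cite{BC} for enclosing balls. Averaging only the second half of the iterates is an idea from stochastic gradient descent~\cite{RSS}.

\medskip

\begin{algorithm}[H]
Set $w_a=0$ for all $a\in X$.\\
\For{$j=1\ldots2m$}{
Find a basis $B_j$ maximizing $w(B_j)$.\\
\emph{Randomized version:} draw $b_j\in B_j$ uniformly, and add $d(a,b_j)$ to each $w_a$.\\
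\emph{Deterministic version:} add $\frac1k\sum_{b\in B_j}d(a,b)$ to each $w_a$.
}
\textbf{return} $x=\frac1m\sum_{j=m+1}^{2m}\chi^{B_j}$.
\caption{Averaging greedy bases, with parameter $m$.}
\label{alg:greedy}
\end{algorithm}

\medskip

For the analysis, we use Schoenberg's theorem~\cite{Schoenberg}: $d$ is of negative type if and only if there are vectors $p_a$ with $d(a,b)=\|p_a-p_b\|^2$. For $x\in P$ we then have
\[
F(x)=k^2\bigl(q(x)-\|\mu(x)\|^2\bigr),\quad\text{where}\quad q(x)=\frac1k\sum_ax_a\|p_a\|^2,\quad\mu(x)=\frac1k\sum_ax_ap_a\enspace.
\]
Let $x^*$ maximize $F$ over $P$, so that $F(x^*)\ge d(\OPT)$. Translate the vectors so that $\mu(x^*)=0$, and let $q^*=q(x^*)=F(x^*)/k^2$. The derivative of $F$ at $x^*$ in direction $x-x^*$ is $k^2(q(x)-q^*)$. Consequently,
\begin{equation}\label{eq:q}
q(x)\le q^*\qquad\text{for all }x\in P\enspace.
\end{equation}

\begin{lemma}\label{lem:greedy}
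Both versions of Algorithm~\ref{alg:greedy} return a point $x$ with $\E F(x)\ge(1-\frac{14}{m})F(x^*)$.
\end{lemma}
\begin{proof}
Let $q_j=q(\chi^{B_j})$ and $\mu_j=\mu(\chi^{B_j})$. Put $z_j=p_{b_j}$ in the randomized version and $z_j=\mu_j$ in the deterministic one. Given the earlier iterations, $z_j$ has mean $\mu_j$, and $\|z_j\|^2$ has mean at most $q_j\le q^*$. Let $s_j=z_1+\dots+z_j$.

At the start of iteration $j$, the weight $w_a$ equals $(j-1)\|p_a\|^2-2\langle p_a,s_{j-1}\rangle$ plus a term that is independent of $a$. The inequality $w(B_j)\ge w^Tx^*$ thus reads
\[
2\langle\mu_j,s_{j-1}\rangle\le-(j-1)(q^*-q_j)\enspace.
\]
Expanding $\|s_{j-1}+z_j\|^2$ and using induction, we obtain
\begin{equation}\label{eq:telescope}
\E\|s_j\|^2+\sum_{i=1}^j(i-1)\,\E[q^*-q_i]\le jq^*\enspace.
\end{equation}
All terms on the left are nonnegative by~\eqref{eq:q}. Taking $j=2m$ and keeping the terms with $i>m$ gives $\E[q^*-q(x)]\le2q^*/m$. Moreover,
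\[
m\,\mu(x)=s_{2m}-s_m-\sum_{j=m+1}^{2m}(z_j-\mu_j)\enspace.
\]
The last sum consists of martingale differences, so its expected squared norm is at most $mq^*$. By~\eqref{eq:telescope} and the triangle inequality in $L^2$, we get $\E\|\mu(x)\|^2\le(\sqrt2+2)^2q^*/m\le12q^*/m$. The two estimates together prove the lemma.
\end{proof}

The support of $x$ has at most $mk$ elements, so we can afford to apply Theorem~\ref{thm:round} to it. A cheaper alternative is the swap rounding of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}, which we carry out greedily along a balanced binary tree.

\begin{lemma}\label{lem:swap}
Let $x$ be the average of $m$ given bases, where $m$ is a power of two. A basis $A$ with $d(A)\ge F(x)-\frac2kF(x^*)$ can be found deterministically in time $O(mnk)$.
\end{lemma}
\begin{proof}
We maintain $x$ as a convex combination of bases. Two bases $B,B'$ of equal coefficient $\alpha$ are merged as follows. While $B\ne B'$, take $a\in B\setminus B'$. By the symmetric exchange property~\cite{Schrijver}, there is $b\in B'\setminus B$ such that $B-a+b$ and $B'-b+a$ are both bases. Performing one of these two exchanges adds $u$ or $-u$ to $x$, where $u=\alpha(\chi^{\{b\}}-\chi^{\{a\}})$. We have
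\[
F(x\pm u)=F(x)\pm u^TDx-\alpha^2d(a,b)\enspace.
\]
We perform the better exchange, and lose at most $\alpha^2d(a,b)\le2\alpha^2(\|p_a\|^2+\|p_b\|^2)$. Both $a$ and $b$ leave the symmetric difference of the two bases. By~\eqref{eq:q}, the whole merge therefore loses at most $4\alpha^2kq^*$.

For $\alpha=\frac1m,\frac2m,\dots,\frac12$, we merge the $1/\alpha$ current bases in pairs. The total loss is at most $\sum_\alpha2\alpha kq^*\le2kq^*=\frac2kF(x^*)$. Computing $Dx$ initially takes time $O(mnk)$. There are fewer than $mk$ exchanges, and each needs $O(k)$ oracle calls to find $b$ and time $O(n)$ to update $Dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
A basis of maximum weight can be found in time $O(n\log k)$. To do so, read $X$ in batches of $k$ elements, and run the greedy algorithm on each batch together with the elements kept so far, breaking ties by a fixed order. A rejected element is spanned by elements that precede it in the greedy order, so it can be discarded. Hence an iteration of Algorithm~\ref{alg:greedy} takes time $O(n\log k)$ and $n$ distance evaluations in the randomized version, and time $O(nk)$ in the deterministic one.

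Let $m$ be the smallest power of two with $m\ge28k/\epsilon$. By Lemma~\ref{lem:greedy}, the deterministic version achieves $F(x)\ge(1-\frac\epsilon k)F(x^*)$. The randomized version achieves this with probability at least $\frac12$, by Markov's inequality for $F(x^*)-F(x)\ge0$. For (i) and (ii), apply Theorem~\ref{thm:round} to the restriction of the instance to the support of $x$, which has $O(k^2/\epsilon)$ elements. For (iii), apply Lemma~\ref{lem:swap}.
\end{proof}

We close the section with the lower bounds. In both, the optimum is a hidden, uniformly random set $K$ of $k$ elements.

\begin{proof}[Proof of Theorem~\ref{thm:query}]
As the instances are random, we may fix the random bits of the algorithm. We may also assume that its output $A$ has exactly $k$ elements.

(i) Let $\beta=\frac{k}{k-1}(1+\frac1n)$. Two distinct elements are at distance $\beta$ if both lie in $K$, and at distance $1$ otherwise. This distance is of negative type. Indeed, if $v(X)=0$ and $s=v(K)$, then the Cauchy--Schwarz inequality gives
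\[
v^TDv=(\beta-1)s^2-\beta\|v^K\|^2-\|v^{X\setminus K}\|^2\le s^2\Bigl(\beta-1-\frac\beta k-\frac1{n-k}\Bigr)\le0\enspace.
\]
Run the algorithm with all answers equal to $1$, and list the pairs that it queries and the pairs inside its output. If $K$ contains no listed pair, then the real run is the same, and its value is $\binom k2<(1-\frac1k)d(K)$. So the success probability is at most $\bigl(Q+\binom k2\bigr)\binom k2/\binom n2\le(Q+\frac{k^2}{2})\frac{k^2}{n^2}$, which proves the claim.

(ii) Let $m=\lfloor k/(4C+4)\rfloor\ge k/(8C+8)$, and suppose that $Q\le nm/100$. Each element of $K$ gets a private color, and all other elements get independent uniform colors from $\{1,\dots,m\}$. The distance is $0$ for equal colors and $1$ otherwise. It is of negative type, as one sees by mapping the colors to orthogonal vectors.

We generate this instance $J$ in two steps. First we create an instance $J'$ in the same way, but with only $k-1$ private colors. Then we recolor a uniformly random element $a$ among the other $n-k+1$ with a private color. Let $h=\lfloor m/2\rfloor$. Say that a run \emph{notices} an element if it outputs it or involves it in more than $h$ queries. Any run notices at most $k+4Q/m$ elements.

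Condition on $J$ and $a$, and consider the first $h$ queries involving $a$ in the run on $J$, or all of them if there are fewer. With probability at least $\frac12$, the old color of $a$ differs from the colors of the other elements in these queries. In that case, if the run on $J$ notices $a$, so does the run on $J'$. Hence
\[
\Pr[a\in A]\le2\cdot\frac{k+4Q/m}{n-k+1}<\frac18\enspace.
\]
Given $J$, the element $a$ is uniform in $K$, so $\E|A\cap K|<k/8$. With probability more than $\frac34$, at least $k/2$ elements of $A$ thus have colors in $\{1,\dots,m\}$. By convexity, the number of pairs of $A$ at distance zero is then at least
\[
\frac k4\Bigl(\frac k{2m}-1\Bigr)\ge\frac k4(2C+1)>\frac Ck\binom k2\enspace.
\]
Since $d(K)=\binom k2$, the algorithm fails in this case, a contradiction.
\end{proof}

\section{Matching hardness results}
\label{sec:hard}

Both parts of Theorem~\ref{thm:hard} use one construction, which turns a constraint satisfaction problem into points of a hypercube. We describe it first, and then apply it to two families of hard instances. We write $[k]=\{1,\dots,k\}$.

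\subsection*{From agreement constraints to Hamming distances}

An \emph{agreement instance} consists of a loopless $\Delta$-regular multigraph on $[k]$, nonempty label sets $\Sigma_1,\dots,\Sigma_k$, and, for each edge $e=ij$, two maps $\pi_{e,i}$ and $\pi_{e,j}$ defined on $\Sigma_i$ and $\Sigma_j$. Let $X=\{(i,a)\mid i\in[k],\,a\in\Sigma_i\}$, and call $i$ the \emph{type} of $(i,a)$. Elements $(i,a)$ and $(j,b)$ \emph{agree on} $e=ij$ if $\pi_{e,i}(a)=\pi_{e,j}(b)$. A \emph{labeling} picks one element of each type, and it satisfies the edges on which the picked elements agree. The instance is \emph{satisfiable} if some labeling satisfies all edges.

A cardinality constraint allows several elements of the same type, so we need a notion of soundness for arbitrary sets $A\subseteq X$ with $|A|=k$. Let $k_i$ be the number of elements of type $i$ in $A$, and let $\nu_e$ be the largest number of disjoint pairs in $A$ that agree on $e$. The instance is \emph{$g$-sound} if every such $A$ satisfies
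\begin{equation}\label{eq:sound}
\sum_e\nu_e\le g\sum_ik_i^2\enspace.
\end{equation}

The idea of the next lemma is that agreeing labels cancel each other. It resembles the use of partition systems in Feige's reduction for set cover~\cite{Feige}.

\begin{lemma}\label{lem:gap}
Suppose we are given an agreement instance, an integer $1\le g\le\Delta/2$, and a proper edge coloring with at most $\Delta+2g$ colors. In polynomial time one can compute $\pm1$ vectors $(p_u)_{u\in X}$ and a number $Y>0$ such that their Hamming distance $d$ has the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item A labeling $A$ that satisfies all edges has $d(A)=Y$.
\item If the instance is $g$-sound, then $d(A)<\bigl(1-\frac1k+\frac{4g}{k\Delta}\bigr)Y$ whenever $|A|\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda=\Delta+2g$, and let the colors be $1,\dots,\Lambda$. Choose pairwise orthogonal vectors in $\{\pm1\}^N$: a vector $h_i$ for each type $i$, and a vector $h_{e,y}$ for each edge $e$ and each value $y$ taken by one of its two maps. Rows of a Sylvester--Hadamard matrix of order $N=O(\Delta|X|)$ will do.

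For $u=(i,a)$, the vector $p_u$ is a concatenation of $\Lambda$ pieces, one per color. If an edge $e=ij$ has this color, then the piece is $h_{e,\pi_{e,i}(a)}$ for $i<j$ and $-h_{e,\pi_{e,i}(a)}$ for $i>j$. For the $2g$ colors missing at $i$, the piece is $h_i$.

By monotonicity it suffices to consider $|A|=k$. Since $d(u,u')=\frac14\|p_u-p_{u'}\|^2$, we have
\[
d(A)=\frac N4\bigl(k^2\Lambda-Z\bigr),\qquad\text{where }Z=\frac1N\Bigl\|\sum_{u\in A}p_u\Bigr\|^2\enspace.
\]
Let $k_i(e,y)$ count the elements $(i,a)\in A$ with $\pi_{e,i}(a)=y$. By orthogonality,
\[
Z=\sum_{e=ij}\sum_y\bigl(k_i(e,y)-k_j(e,y)\bigr)^2+2g\sum_ik_i^2\enspace.
\]
A labeling that satisfies all edges has $Z=2gk$. This proves (i) with $Y=\frac N4(k^2\Lambda-2gk)$.

For integers $r,s$ we have $(r-s)^2\ge r+s-2\min\{r,s\}$. Also, $\nu_e=\sum_y\min\{k_i(e,y),k_j(e,y)\}$. In a $g$-sound instance it follows that
\[
Z\ge\Delta k-2\sum_e\nu_e+2g\sum_ik_i^2\ge\Delta k\enspace.
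\]
We conclude that
\[
\frac{d(A)}{Y}\le1-\frac{\Delta-2g}{k\Lambda-2g}\le1-\frac{\Delta-2g}{k\Lambda}=1-\frac1k+\frac{4g}{k\Lambda}<1-\frac1k+\frac{4g}{k\Delta}\enspace.\qedhere
\]
\end{proof}

\subsection*{NP-hardness via label cover}

A \emph{label cover} instance is a bipartite graph with sides $U$ and $V$, regular on each side, with a map $\pi_{uv}:\Sigma_U\to\Sigma_V$ for each edge. An assignment of labels satisfies $uv$ if $\pi_{uv}$ maps the label of $u$ to that of $v$. For every $\eta>0$, it is NP-hard to distinguish instances in which all edges can be satisfied from those in which at most an $\eta$ fraction can~\cite{ALMSS,Raz,Feige}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(i)]
Fix an integer $q\ge\max\{2,4/\epsilon\}$ and let $\eta=q^{-3}$. We build an agreement instance on $U\times\{0,1\}$, so $k=2|U|$, with all label sets equal to $\Sigma_U$. For each $v\in V$ and each ordered pair $(u,u')$ of neighbors of $v$, possibly equal, we add $q$ parallel edges between $(u,0)$ and $(u',1)$, with maps $\pi_{uv}$ and $\pi_{u'v}$. This multigraph is bipartite and regular, and its degree $\Delta$ is divisible by $q$. By K\H{o}nig's theorem, it can be properly edge-colored with $\Delta$ colors in polynomial time. If the label cover instance is satisfiable, so is the new one.

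Now suppose that at most an $\eta$ fraction of the label cover edges can be satisfied. Given a labeling of the new instance, assign to $u\in U$ the label of $(u,0)$. Assign to $v\in V$ the image under $\pi_{u'v}$ of the label of $(u',1)$, for a random neighbor $u'$. In expectation this satisfies the same fraction of edges as the labeling does. So every labeling satisfies at most $\eta\Delta k/2$ edges.

Let $|A|=k$. Pick a random element of $A$ of each type that occurs in $A$, and arbitrary elements of the other types. An edge $e=ij$ with $\nu_e>0$ is satisfied with probability at least $\nu_e/(k_ik_j)$. Hence the edges with $k_ik_j\le q^2$ contribute at most $q^2\eta\Delta k/2=\frac{\Delta}{2q}k$ to $\sum_e\nu_e$. Each remaining edge has
\[
\nu_e\le\sqrt{k_ik_j}\le\frac{k_ik_j}{q}\le\frac{k_i^2+k_j^2}{2q}\enspace,
\]
so these edges contribute at most $\frac{\Delta}{2q}\sum_ik_i^2$. As $k\le\sum_ik_i^2$, the instance is $g$-sound for $g=\Delta/q$. Since $4g/\Delta\le\epsilon$, the claim follows from Lemma~\ref{lem:gap}.
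\end{proof}

\subsection*{The instances of Dinur and Manurangsi}

Gap-ETH~\cite{Dinur,MR} states that there are constants $\delta,\kappa>0$ and $\omega\in\mathbb{Z}_{\ge1}$ with the following property. Consider 3-CNF formulas with $m$ clauses in which each variable occurs in at most $\omega$ clauses. No bounded-error randomized algorithm running in time $O(2^{\delta m})$ distinguishes satisfiable formulas from those in which every assignment violates at least $\kappa m$ clauses. The bound on occurrences is without loss of generality; see~\cite{MR,DM}.

We use the following construction of Dinur and Manurangsi~\cite{DM}. Given a formula and $\alpha\in(0,1)$, form sets $S_1,\dots,S_k$ by putting each clause into each set independently with probability $\alpha$. Let $V_i$ be the set of variables in $S_i$, and let $\Sigma_i$ be the set of assignments to $V_i$ that satisfy $S_i$. The graph is the complete graph on $[k]$, and both maps of the edge $ij$ are the restriction to $V_i\cap V_j$. A satisfiable formula gives a satisfiable instance.

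For formulas that are far from satisfiable, the analysis in~\cite{DM} bounds the number of edges satisfied by a labeling by $k^{1+o(1)}$. We need the bound $O(k/\alpha)$, in the stronger form~\eqref{eq:sound}. We obtain it by counting how often components merge when vertices arrive in random order, in the spirit of uniqueness arguments in percolation~\cite{AKN}.

A \emph{pattern} is a nonempty graph with at most $k$ vertices, each having a type in $[k]$, such that
\begin{enumerate}[label=(\alph*),nosep]
\item a vertex and its neighbors have pairwise distinct types, and
\item each vertex has degree at least $g$ times the number of vertices of its type.
\end{enumerate}

\begin{lemma}\label{lem:pattern}
If an agreement instance on the complete graph is not $g$-sound, then some subset of $X$, with its types, carries a pattern in which adjacent elements agree.
\end{lemma}
\begin{proof}
Let $A$ violate~\eqref{eq:sound}. For each edge $e$, join $\nu_e$ disjoint pairs of $A$ that agree on $e$. The resulting graph on $A$ satisfies (a) and has more than $g\sum_ik_i^2$ edges. As long as possible, delete a vertex whose current degree is at most $gk_i$, where $i$ is its type and $k_i$ still refers to $A$. This removes at most $g\sum_ik_i^2$ edges in total. What remains is nonempty and satisfies (b).
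\end{proof}

Given a pattern and times $\tau=(\tau_1,\dots,\tau_k)$, let $H_i(\tau,s)$ be the subgraph induced by the vertices whose type $j$ satisfies $j\ne i$ and $\tau_j<s$. A vertex of type $i$ is \emph{split at time $s$} if it has neighbors in two different components of $H_i(\tau,s)$. This event does not depend on $\tau_i$.

\begin{lemma}\label{lem:merge}
Let $I$ be the set of types in a pattern, and let $u_i$ be a vertex of type $i$ for each $i\in I$. If $\tau_1,\dots,\tau_k$ are independent with a common continuous distribution, then
\[
\sum_{i\in I}\Pr[u_i\text{ is split at time }\tau_i]\le\frac{|I|}{g}\enspace.
\]
\end{lemma}
\begin{proof}
Insert the vertices one by one, ordered by the times of their types, with $u_i$ first among those of type $i$. The number of components increases, by one, exactly when a vertex $u$ arrives before all its neighbors. By (a) this has probability $1/(\deg(u)+1)$. By (b) these probabilities sum to at most $1/g$ within each type. So the expected number of increases is at most $|I|/g$.

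When $u_i$ arrives, the current graph is $H_i(\tau,\tau_i)$. If $u_i$ is split at time $\tau_i$, then the number of components decreases. There cannot be more decreases than increases.
\end{proof}

\begin{lemma}\label{lem:DM}
Let $\gamma=(12\omega+4)/\kappa$. Fix integers $k\ge2$ and $g\ge2\omega\gamma$, and let $\alpha=\gamma/g$. Suppose that every assignment violates at least $\kappa m$ clauses. Then, with probability $1-o(1)$ as $m\to\infty$, either some $\Sigma_i$ is empty or the instance is $g$-sound.
\end{lemma}
\begin{proof}
Draw independent uniform times $\tau_j(C)\in[0,1]$ for all clauses $C$ and all $j\in[k]$, and let $S_j=\{C\mid\tau_j(C)<\alpha\}$. For a variable $z$, let $\tau_j(z)$ be the least value of $\tau_j(C)$ over the clauses containing $z$. Then $z\in V_j$ if and only if $\tau_j(z)<\alpha$. If $z$ occurs in $r$ clauses, then $\tau_1(z),\dots,\tau_k(z)$ are independent with density $r(1-s)^{r-1}$. This density is at least $1$ on $[0,\alpha]$, because $1\le r\le\omega$ and $\alpha\le\frac1{2\omega}$.

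Fix a pattern, with $I$ and $u_i$ as in Lemma~\ref{lem:merge}. Let $N_i(s)$ be the number of variables $z$ such that $u_i$ is split at time $s$ under the times $\tau(z)$. We apply Lemma~\ref{lem:merge} to each of the at most $3m$ variables and integrate over $\tau_i(z)$. This yields
\[
\sum_{i\in I}\int_{\alpha/2}^{\alpha}\E N_i(s)\,ds\le\frac{3m|I|}{g}\enspace.
\]
So we can fix $i\in I$ and $s\in[\alpha/2,\alpha]$ with $\E N_i(s)\le6m/\gamma$. This choice depends only on the formula and the pattern.

Call a clause $C$ \emph{bad} if it contains a variable counted by $N_i(s)$, or if no neighbor of $u_i$ has a type $j$ with $\tau_j(C)<s$. The neighbors of $u_i$ have at least $g$ distinct types. Thus the expected number of bad clauses is at most
\[
\frac{6\omega m}{\gamma}+m\Bigl(1-\frac\alpha2\Bigr)^g\le\frac{(6\omega+2)m}{\gamma}=\frac{\kappa m}{2}\enspace.
\]
Changing the $k$ times of one clause affects the status of at most $3\omega$ clauses. By McDiarmid's inequality, fewer than $\kappa m$ clauses are bad with probability $1-e^{-\Omega(m)}$. The number of patterns, up to isomorphism preserving types, is bounded in terms of $k$. So with probability $1-o(1)$ this holds for all patterns at once. Assume that it does, and that all $\Sigma_j$ are nonempty.

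Suppose that the instance is not $g$-sound. Take the pattern from Lemma~\ref{lem:pattern}, together with its $i$, $u_i$ and $s$. Its vertices are partial assignments. For a variable $z$, each vertex of $H_i(\tau(z),s)$ gives a value to $z$, since $s\le\alpha$. Adjacent vertices agree, so this value is constant on components. If $z$ is not counted by $N_i(s)$, then all neighbors of $u_i$ in $H_i(\tau(z),s)$ give it the same value, and we let $\psi(z)$ be this value. If $z$ is counted, or if there is no such neighbor, we choose $\psi(z)$ arbitrarily.

Let $C$ be a clause that is not bad. Some neighbor $u'$ of $u_i$ has a type $j$ with $\tau_j(C)<s$. Then $C\in S_j$, so $u'$ satisfies $C$. For each variable $z$ of $C$ we have $\tau_j(z)<s$, and $z$ is not counted by $N_i(s)$. Hence $\psi$ coincides with $u'$ on the variables of $C$, and satisfies $C$. So $\psi$ violates fewer than $\kappa m$ clauses, a contradiction.
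\end{proof}

\subsection*{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(ii)]
With $\gamma$ as in Lemma~\ref{lem:DM}, let $c=\delta/(192\gamma)$ and $t_0=\max\{4,\,16\omega\gamma,\,3/c\}$. Fix $k$ and $t$ with $t_0\le t\le k-1$. Put $g=\lfloor t/4\rfloor\ge t/8\ge2\omega\gamma$ and $\alpha=\gamma/g$. Suppose that a $\rho(k,t)$-approximation can be computed in time $O(n^{ct})$.

Given a formula, we sample $S_1,\dots,S_k$. We reject if some $S_i$ has more than $2\alpha m$ clauses, which happens with probability $o(1)$. Otherwise we list the sets $\Sigma_i$, whose total size is $n\le k2^{6\alpha m}$. If one of them is empty, then the formula is unsatisfiable and we reject.

Giving the edge $ij$ the color $i+j\bmod k$ is a proper coloring with $k\le\Delta+2g$ colors, where $\Delta=k-1$. We apply Lemma~\ref{lem:gap}, run the approximation algorithm, and accept if it finds a set of dispersion at least $\rho(k,t)Y$. Since $4g\le t$, Lemmas~\ref{lem:gap} and~\ref{lem:DM} show that this distinguishes the two cases of Gap-ETH with bounded error.

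The vectors have dimension $O(n)$, so all distances can be computed in time $O(n^3)$. The total time is $n^{ct+3}\poly(m)\le2^{\delta m/2}\poly(m)$, because
\[
6\alpha(ct+3)\le48\gamma\Bigl(c+\frac3t\Bigr)\le96\gamma c=\frac\delta2\enspace.
\]
This contradicts Gap-ETH.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euclid}]
We use the same vectors. Their Euclidean distances are $2\sqrt{d(u,u')}$, where $d$ is the Hamming distance. By the Cauchy--Schwarz inequality, the Euclidean dispersion of a set $A$ of $k$ elements is at most $2\sqrt{\binom k2d(A)}$, with equality if all distances in $A$ are equal. They are equal for a labeling that satisfies all edges, because the graph is complete and any two of the $k$ vectors have inner product $-N$. So a $\sqrt{\rho(k,t)}$-approximation distinguishes the two cases.

For the last claim, take a large odd $k$ and $t=(k-1)/2$. Then $\sqrt{\rho(k,t)}=\sqrt{1-\frac1{2k}}\le1-\epsilon$ for $\epsilon=\frac1{4k}$, and $ct=\Omega(1/\epsilon)$.
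\end{proof}

\end{document}
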